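\documentclass[11pt, a4paper, reqno]{article}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{combelow}
\usepackage{enumitem}
\setenumerate{label={\rm (\alph{*})}}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\convrc}{\conv_{\mathrm{rc}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{\textsc{\textbf{Semialgebraic rank-one convex hulls:\\ a short proof for $2\times 2$ triangular matrices}}}
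\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Meroni and Rai\cb{t}\u{a} that finite sets of triangular $2\times2$ matrices have semialgebraic rank-one convex hulls, described by polynomials of degree at most two. Minimizing over the off-diagonal entry and interpolating on a grid reduces the test functions to a polyhedral cone, whose generators are the required inequalities.
\end{abstract}

\section{Introduction}

Quasiconvexity governs the weak lower semicontinuity of variational integrals \cite{Mor52}, and the associated hulls control the weak limits of approximate solutions to differential inclusions. These hulls are rarely known. Constructions of solutions therefore tend to use an inner approximation, defined by convexity along rank-one lines \cite{Kir03}.

\begin{definition}\label{def:hull}
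A real-valued function on $\R^{n\times m}$ is \emph{rank-one convex} if it is convex on each line whose direction has rank one. For a compact set $K\subset\R^{n\times m}$, the \emph{rank-one convex hull} $\convrc K$ consists of the matrices $A$ such that $f(A)\le\max_K f$ for every rank-one convex $f\colon\R^{n\times m}\to\R$.
\end{definition}

This definition involves infinitely many test functions even when $K$ is finite. One may still hope that the hull is \emph{semialgebraic}, that is, a finite boolean combination of sets given by polynomial inequalities.

\begin{conjecture}[Sturmfels, see {\cite[Conjecture 1.3]{MR25}}]\label{conj:main}
If $K\subset\R^{n\times m}$ is finite, then $\convrc K$ is semialgebraic.
\end{conjecture}

The diagonal case follows from work of Matou\v{s}ek and Plech\'a\v{c} \cite{MP98}. Meroni and Rai\cb{t}\u{a} settled the triangular $2\times2$ case, and the purpose of this note is to simplify the proof of their result.

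\begin{theorem}[{\cite[Theorem 1.4]{MR25}}]\label{thm:main}
Let $K$ be a finite set of triangular $2\times2$ matrices. Then $\convrc K$ is semialgebraic, and finitely many linear and quadratic polynomials suffice to describe it.
\end{theorem}

The proof in \cite{MR25}, the only earlier one we know, studies the upper and lower boundaries of the hull. It first identifies the projection of the hull onto the diagonal matrices, using $T_4$ configurations and the planar Carath\'eodory number. It then interpolates the upper boundary on a grid, and extends the interpolant to a neighborhood of the planar hull by reversing a pruning algorithm. An extension lemma from \cite{Kir03} finally turns this into a test function.

We discretize the test functions instead. They are defined everywhere from the start, so nothing has to be known about the shape of the hull. Write $x,y$ for the diagonal entries and $z$ for the off-diagonal one. Minimization in $z$ replaces any function that separates a point from $K$ by one of the form $tz+g(x,y)$, with $g$ separately convex. Bilinear interpolation of $g$ on the grid of $K$ can only improve the separation. The resulting functions form a polyhedral cone, so finitely many of them are enough. None of the ingredients listed in the previous paragraph is needed, except for interpolation. Beyond elementary facts on convex functions, we only use that polyhedral cones are finitely generated.

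Several ideas come from earlier work. Separately convex functions on a grid and their multilinear extensions go back to \cite{MP98}, and bilinear interpolation was brought to the present problem in \cite{MR25}. Harris, Kirchheim and Lin \cite{HKL18} reduce triangular matrices to diagonal ones by lifting laminates. Lemma~\ref{lem:min}, an application of the standard partial minimization of convex functions, plays a similar role for test functions. The quadratic penalty in Lemma~\ref{lem:penalty} is a variant of a device of \v{S}ver\'ak \cite{Sve92}. Basu, Khorasgani, Maji and Nguyen \cite{BKMN26} also work over a finite grid, and use an elimination theory for convex sets to prove semialgebraicity of the \emph{lamination} hull, which is in general smaller than $\convrc K$.

\paragraph{Structure of the paper.}
Section~\ref{sec:background} fixes notation, and Section~\ref{sec:grid} treats interpolation in the plane. Theorem~\ref{thm:main} is proved in Section~\ref{sec:triangular}, where we also recover the finer description of the hull found in \cite{MR25}. Section~\ref{sec:directional} applies the argument to a larger family of cones, and Section~\ref{sec:open} explains where it stops.

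\section{Background}\label{sec:background}

Transposition preserves rank, so it is enough to consider upper triangular matrices. We use the coordinates
\[
(x,y,z,w)=\begin{pmatrix}x&z\\ w&y\end{pmatrix},
\]
identify the upper triangular matrices $\{w=0\}$ with $\R^3$, and set $\pi(x,y,z)=(x,y)$. A nonzero matrix $(a,b,c,d)$ has rank one exactly when $ab=cd$. In particular, a rank-one convex function is convex on every plane $\{x=\mathrm{const}\}$ and every plane $\{y=\mathrm{const}\}$ of $\R^3$. A function $g\colon\R^2\to\R$ is \emph{separately convex} if it is convex in each variable when the other is fixed.

We will use the following half of the Minkowski--Weyl theorem.

\begin{theorem}[{\cite[Theorem 1.3]{Zie95}}]\label{thm:minkowski}
The solution set of finitely many homogeneous linear inequalities $\lambda_i\le0$ in a finite-dimensional real vector space is the set of nonnegative combinations of finitely many vectors.
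\end{theorem}

\section{The planar grid}\label{sec:grid}

Let $x_1<\dots<x_m$ and $y_1<\dots<y_n$, with $m,n\ge2$. Put
\[
G=\{(x_i,y_j)\}_{i,j},\qquad X=[x_1,x_m],\qquad Y=[y_1,y_n],\qquad Q=X\times Y.
\]
The points of $G$ are the \emph{vertices} of the grid, and the rectangles $[x_i,x_{i+1}]\times[y_j,y_{j+1}]$ are its \emph{cells}. Let $\varphi_i\colon\R\to[0,1]$ be the hat function with $\varphi_i(x_k)=\delta_{ik}$ that is affine on each $[x_k,x_{k+1}]$ and constant on $(-\infty,x_1]$ and on $[x_m,\infty)$. Define $\psi_j$ in the same way from $y_1,\dots,y_n$. The \emph{interpolant} of $v\in\R^G$, with values $v_{ij}=v(x_i,y_j)$, is
\[
\widehat v(x,y)=\sum_{i,j}v_{ij}\,\varphi_i(x)\,\psi_j(y).
\]
It depends linearly on $v$ and equals $v$ on $G$. On each cell it is a polynomial of the form $\alpha xy+\beta x+\gamma y+\delta$.

We call $v$ \emph{grid convex} if its slopes $(v_{i+1,j}-v_{ij})/(x_{i+1}-x_i)$ are nondecreasing in $i$, and its slopes $(v_{i,j+1}-v_{ij})/(y_{j+1}-y_j)$ are nondecreasing in $j$. These are finitely many homogeneous linear inequalities in $v$.

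\begin{lemma}\label{lem:grid}
\begin{enumerate}
\item If $g\colon\R^2\to\R$ is separately convex, then $v=g|_G$ is grid convex and $g\le\widehat v$ on $Q$.
\item If $v$ is grid convex, there are a continuous separately convex $g\colon\R^2\to\R$ and a constant $M\ge0$ such that $g=\widehat v$ on $Q$ and, for all $x,y,a,b\in\R$,
\begin{equation}\label{eq:mixed}
|g(x+a,y+b)-g(x+a,y)-g(x,y+b)+g(x,y)|\le M|ab|.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Grid convexity follows from convexity on the grid lines. For $x\in X$ we have $\sum_i\varphi_i(x)=1$ and $\sum_i\varphi_i(x)x_i=x$, and likewise for $y\in Y$. Jensen's inequality in each variable gives
\[
g(x,y)\le\sum_i\varphi_i(x)\,g(x_i,y)\le\widehat v(x,y).
\]

(b) Let $L\ge1$ be a Lipschitz constant for all the $\varphi_i$ and $\psi_j$. Set $M=L^2\sum_{i,j}|v_{ij}|$ and
\[
g(x,y)=\widehat v(x,y)+M\dist(x,X)+M\dist(y,Y).
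\]
Fix $y\in\R$. On $X$, the function $\widehat v(\cdot,y)$ is a nonnegative combination of the convex functions $\sum_i v_{ij}\varphi_i$, and its slopes lie in $[-M,M]$. The slope of $g(\cdot,y)$ is $-M$ to the left of $X$ and $M$ to the right. Hence $g(\cdot,y)$ is convex, and by symmetry so is $g(x,\cdot)$. The distance terms cancel on the left side of \eqref{eq:mixed}, which therefore equals
\[
\Big|\sum_{i,j}v_{ij}\big(\varphi_i(x+a)-\varphi_i(x)\big)\big(\psi_j(y+b)-\psi_j(y)\big)\Big|\le M|ab|.\qedhere
\]
\end{proof}

\section{Triangular matrices}\label{sec:triangular}

The main step is that a rank-one convex function is supported at each point of $\R^3$ by a function that is affine in $z$ with constant slope.

\begin{lemma}\label{lem:min}
Let $f\colon\R^3\to\R$ be convex on all planes $\{x=\mathrm{const}\}$ and $\{y=\mathrm{const}\}$. Let $A_0=(x_0,y_0,z_0)$ and $R\ge|z_0|$. Then there are $t\in\R$ and a separately convex $g\colon\R^2\to\R$ such that
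\[
tz+g(x,y)\le f(x,y,z)\qquad\text{whenever }|z|\le R,
\]
with equality at $A_0$.
\end{lemma}

\begin{proof}
The function $f$ is convex in $z$, hence continuous in $z$. Let $t$ be a subgradient of $f(x_0,y_0,\cdot)$ at $z_0$, and define
\[
g(x,y)=\min_{|z|\le R}\big(f(x,y,z)-tz\big).
\]
The inequality holds by definition. By the choice of $t$, the minimum for $(x_0,y_0)$ is attained at $z_0$, which gives equality at $A_0$. Now let $z,z'$ attain the minima for $(x,y)$ and $(x',y)$, and let $\lambda\in[0,1]$. Since $f-tz$ is convex for fixed $y$, using $\lambda z+(1-\lambda)z'$ as a competitor gives
\[
g(\lambda x+(1-\lambda)x',y)\le\lambda g(x,y)+(1-\lambda)g(x',y).
\]
Convexity in $y$ follows in the same way.
\end{proof}

Conversely, $tz+g(x,y)$ is convex along the rank-one lines of $\R^3$ whenever $g$ is separately convex. This is all that is needed if hulls are computed inside $\R^3$, as in \cite[Section~4]{MR25}. Definition~\ref{def:hull}, however, asks for functions on all of $\R^{2\times2}$, and rank-one convex functions on $\R^3$ need not extend \cite[Theorem 1.3]{Cas26}. The next lemma provides an approximate extension.

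\begin{lemma}\label{lem:penalty}
Let $g\colon\R^2\to\R$ be continuous and separately convex, and assume \eqref{eq:mixed}. For every $\eps>0$, the function
\[
F_\eps(x,y,z,w)=g(x,y)+\eps z^2+\eps^{-1}M^2w^2
\]
is rank-one convex on $\R^{2\times2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:mixed},
\[
g(x+a,y+b)\ge g(x+a,y)+g(x,y+b)-g(x,y)-M|ab|.
\]
Adding the same inequality for $(-a,-b)$ and using separate convexity, we get
\[
g(x+a,y+b)+g(x-a,y-b)-2g(x,y)\ge-2M|ab|.
\]
If $B=(a,b,c,d)$ has rank one, then $ab=cd$. So for every $A\in\R^{2\times2}$,
\[
F_\eps(A+B)+F_\eps(A-B)-2F_\eps(A)\ge-2M|cd|+2\eps c^2+2\eps^{-1}M^2d^2\ge0.
\]
Thus $F_\eps$ is continuous and midpoint convex on each rank-one line, hence convex there.
\end{proof}

From now on, $K\subset\R^3$ is finite and nonempty, and $G$ is a grid with $\pi(K)\subset G$. Consider the cone
\[
\Cone=\big\{(t,v)\in\R\times\R^G\colon v\text{ is grid convex, and } tz+v(x,y)\le0\text{ for all }(x,y,z)\in K\big\}.
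\]

\begin{proposition}\label{prop:dual}
We have
\begin{equation}\label{eq:dual}
\convrc K=\big\{(x,y,z)\in Q\times\R\colon tz+\widehat v(x,y)\le0\text{ for all }(t,v)\in\Cone\big\}.
\end{equation}
\end{proposition}

\begin{proof}
The convex function $\dist(x,X)+\dist(y,Y)+|w|$ vanishes on $K$, so $\convrc K$ lies in $Q\times\R\subset\R^3$. Fix $A_0=(x_0,y_0,z_0)\in Q\times\R$, and choose $R$ such that $|z|\le R$ on $K\cup\{A_0\}$.

Suppose that $A_0\in\convrc K$, and let $(t,v)\in\Cone$. Take $g$ from Lemma~\ref{lem:grid}(b) and $F_\eps$ from Lemma~\ref{lem:penalty}. The rank-one convex function $tz+F_\eps$ is at most $\eps R^2$ on $K$, hence also at $A_0$. Letting $\eps\to0$ gives $tz_0+\widehat v(x_0,y_0)\le0$.

Suppose that $A_0\notin\convrc K$. Then some rank-one convex $f$ satisfies $f\le0$ on $K$ and $f(A_0)>0$. Take $t$ and $g$ from Lemma~\ref{lem:min}, and let $v=g|_G$. On $K$ we have $tz+v(x,y)\le f\le0$. By Lemma~\ref{lem:grid}(a), it follows that $(t,v)\in\Cone$ and
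\[
tz_0+\widehat v(x_0,y_0)\ge tz_0+g(x_0,y_0)=f(A_0)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The cone $\Cone$ is defined by finitely many homogeneous linear inequalities. By Theorem~\ref{thm:minkowski}, it has finitely many generators $(t_1,v_1),\dots,(t_s,v_s)$. Since $tz+\widehat v(x,y)$ is linear in $(t,v)$, Proposition~\ref{prop:dual} gives
\[
\convrc K=\bigcup_{\text{cells }E}\big\{(x,y,z)\in E\times\R\colon t_rz+\widehat v_r(x,y)\le0\text{ for }r=1,\dots,s\big\}.
\]
Each cell $E$ is defined by four linear inequalities, and each $\widehat v_r$ is a polynomial of degree at most two on $E$.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:dual} only uses the restrictions of $f$ and $F_\eps$ to $\R^3$. So \eqref{eq:dual} also describes the hull defined by rank-one convex functions on $\R^3$, and the theorem holds under either convention.
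\end{remark}

The structural facts obtained in \cite{MR25} on the way to the theorem now follow from it. By a \emph{face} of the grid we mean a cell, an edge of a cell, or a vertex. We view $\pi(K)$ as a set of diagonal matrices.

\begin{corollary}\label{cor:structure}
The set $S=\pi(\convrc K)$ is a union of faces of the grid and equals $\convrc\pi(K)$. Moreover, there are $\ell,u\in\R^G$ such that
\[
\convrc K=\big\{(x,y,z)\in S\times\R\colon\widehat\ell(x,y)\le z\le\widehat u(x,y)\big\}.
\]
\end{corollary}

\begin{proof}
Rescale the generators so that $t_r\in\{-1,0,1\}$. Both signs occur, because $(\pm1,-R)\in\Cone$ for a large constant $R$. Grid convexity bounds each value by convex combinations of neighboring values, so it is preserved under maxima. Thus $(t,v),(t,v')\in\Cone$ implies $(t,\max\{v,v'\})\in\Cone$.

Let $v_\pm$ be the maximum of the $v_r$ with $t_r=\pm1$. Let $v_0$ be the maximum of $0$, $v_++v_-$ and the $v_r$ with $t_r=0$. Then $(\pm1,v_\pm)$ and $(0,v_0)$ belong to $\Cone$. Interpolation is monotone, so their three inequalities imply all others in \eqref{eq:dual}. With $\ell=v_-$ and $u=-v_+$, they read
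\[
\widehat v_0\le0,\qquad\widehat\ell\le z\le\widehat u.
\]
Since $\widehat\ell-\widehat u\le\widehat v_0$, we get $S=Q\cap\{\widehat v_0\le0\}$. As $v_0\ge0$, this is the union of the faces at whose vertices $v_0$ vanishes.

Finally, the cone associated with $\pi(K)$ is $\R\times\Cone_0$, where $\Cone_0=\{v\colon(0,v)\in\Cone\}$. By Proposition~\ref{prop:dual}, $\convrc\pi(K)$ is the subset of $Q$ where $\widehat v\le0$ for all $v\in\Cone_0$. It contains $S$ by \eqref{eq:dual}, and it is contained in $S$ because $v_0\in\Cone_0$.
\end{proof}

\begin{remark}
The hull can be computed without listing the generators. For a vertex $p$, consider the linear program that maximizes $v(p)$ subject to $(1,v)\in\Cone$. If $p\in S$, its value is $-u(p)$, because $(p,u(p))\in\convrc K$ and $(1,-u)\in\Cone$. If $p\notin S$, it is unbounded, because we may add any positive multiple of $v_0$ to $v$. Replacing $1$ by $-1$ yields $\ell(p)$. If $K$ has $N\ge2$ points, the hull is therefore determined by at most $2N^2$ linear programs, each with $O(N^2)$ variables and constraints.
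\end{remark}

\section{Directional convexity in higher dimensions}\label{sec:directional}

For a cone $\D$, the \emph{$\D$-convex hull} is defined as in Definition~\ref{def:hull}, with directions in $\D$ in place of rank-one directions. The argument above does not depend on the number of diagonal or off-diagonal variables. Let $k\ge1$, $d\ge0$ and
\[
\D=\big\{(x,z)\in\R^k\times\R^d\colon x\text{ has at most one nonzero coordinate}\big\}.
\]
Triangular matrices correspond to $(k,d)=(2,1)$. Lamination hulls for these cones are the subject of \cite[Theorem 2]{BKMN26}.

\begin{theorem}
The $\D$-convex hull of a finite set $K\subset\R^k\times\R^d$ is semialgebraic, and it is described by polynomials of degree at most $k$.
\end{theorem}

\begin{proof}
Take a grid $G\subset\R^k$ containing the projection of $K$, and interpolate with products of $k$ hat functions. The interpolants have degree at most $k$ on each cell. Lemma~\ref{lem:grid}(a) holds by $k$ applications of Jensen's inequality. Adding one distance term per coordinate, as in Lemma~\ref{lem:grid}(b), extends the interpolant of a grid convex $v$ from the box $Q$ to a separately convex function $g$ on $\R^k$. Then $t\cdot z+g(x)$ is $\D$-convex for every $t\in\R^d$, so Lemma~\ref{lem:penalty} is not needed. Lemma~\ref{lem:min} holds with a subgradient $t\in\R^d$ and the minimum taken over a closed ball in $\R^d$. Hence \eqref{eq:dual} holds for the corresponding polyhedral cone in $\R^d\times\R^G$, and Theorem~\ref{thm:minkowski} applies.
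\end{proof}

\section{Open questions}\label{sec:open}

Two features of the triangular cone were essential. First, it is invariant under translation in $z$, which allows the minimization in Lemma~\ref{lem:min}. The rank-one cones of symmetric and of general $2\times2$ matrices have no such invariance, and the method does not settle Conjecture~\ref{conj:main} for them.

Second, the planar cone has only two directions. If $\D=\D_2\times\R$ with $\D_2\subset\R^2$ a finite union of lines, then Lemma~\ref{lem:min} still holds, with a $\D_2$-convex function $g$. For three or more lines, however, we have no substitute for the interpolation in Lemma~\ref{lem:grid}. Whether hulls of finite sets are semialgebraic in that case is \cite[Question 1]{MR25}, where a negative answer is expected.

\end{document}
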